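\documentclass[11pt,reqno,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\mG}{\mathcal{G}}

\title{A short proof of the sharp Nash-Moser-H\"ormander\\ implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\textbf{Abstract.}
We give a short proof of the Nash-Moser theorem of Baldi and Haus,
including its sharp loss of regularity, its explicit constants and its higher regularity statement.
The proof rests on two observations:
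$(i)$ H\"ormander's iteration is controlled, in all norms at once,
by one sequence of numbers, which satisfies a linear inequality;
$(ii)$ the coefficient of this inequality decays along the iteration,
so that higher regularity follows by absorbing one term, with no bootstrap.
\emph{MSC2020:} 47J07, 58C15.
\end{small}

\medskip

\emph{Contents.}
\ref{sec:intro} Introduction ---
\ref{sec:NM} The Nash-Moser-H\"ormander theorem ---
\ref{sec:proof} Proof of Theorem \ref{thm:1}.

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to simplify the proof of the implicit function theorem
of Baldi and Haus \cite{BH} (Theorem \ref{thm:1} below).
That theorem solves an equation $\Phi(u) = \Phi(0) + g$ with loss of derivatives
in scales of Sobolev type, and it gives $u$ the same regularity
as the solution of the linearized equation.
If $g$ is smoother, then so is $u$, with no further smallness condition and with an explicit tame bound.
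The theorem has been used in KAM theory \cite{BBHM},
in Cauchy problems \cite{BH2, Shao} and in control theory \cite{BH, HP, WY}.

Several short proofs of Nash-Moser theorems are known, but they concern other statements.
H\"ormander \cite{H85} uses a topological fixed point theorem.
This requires compact embeddings and continuity of the right inverse,
neither of which is assumed in \cite{BH},
and in Sobolev class it gives a solution in $B^\a_{2,\infty}$ instead of $H^\a$.
The proof of Saint Raymond \cite{SR}, based on Moser's scheme \cite{Moser},
does not reach the sharp regularity, nor does the Galerkin method of Ekeland and S\'er\'e \cite{ES}.
Stevenson and Tice \cite{ST} prove an inverse function theorem with sharp regularity,
which builds on \cite{BH} and has its own set of assumptions.
For Theorem \ref{thm:1} itself we know of no earlier proof other than the original one.

The original proof consists of two inductions.
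The first propagates four estimates together,
one of them in the critical norm, where an almost orthogonality argument is needed.
The second, which takes about half of the proof, gains the $c$ additional derivatives
in $N$ small steps. At each step all the terms of the scheme are estimated again,
and the constants are found by solving a system of four recurrences.

\medskip

Here we attach to the $j$-th step of the iteration a single number $x_j$,
the normalized size of the right-hand side of the linear equation solved at that step.
Since this right-hand side has been smoothed, $x_j$ controls all its norms.
As long as the iterates have size $\rho$ in a weak sense, we show (Lemma \ref{lem:linear}) that
\begin{equation} \label{model}
2^{jc} x_j \leq C(c) \Big( \| R_j g \|_{\b+c} + \rho \, 2^{-j\g} \max_{i<j} 2^{ic} x_i \Big),
\qquad c \geq 0,
\end{equation}
where $R_j g$ is the $j$-th dyadic block of the datum and $\g > 0$ is fixed.
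Both parts of the theorem follow by absorbing the last term of \eqref{model}.
For $c = 0$ this is possible because $\rho$ is small.
For $c > 0$ the product $C(c) \rho$ may be large, but $2^{-j\g}$ makes up for it
from an explicit index $J$ on, and the first $J$ terms are bounded by the case $c=0$.
Thus the first induction has one hypothesis instead of four,
the second one disappears, and the nonlinear error is estimated only once.

The other ingredients are known.
The scheme is that of Nash \cite{Nash} and H\"ormander \cite{H76} (see also \cite{AG}),
in the dyadic form of \cite{BH} up to a shift of one index,
and the gain $2^{-j\g}$ in the quadratic error is also exploited in \cite{BH}.
The final summation in the critical norm is the Littlewood-Paley argument
that Baldi and Haus adapted from M\'etivier \cite[Proposition 4.1.13]{Met}.
The principle that high norms enter linearly goes back to Moser \cite{Moser},
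and the use of a numerical sequence to track dyadic pieces
is in the spirit of Tao's frequency envelopes \cite{Tao, ABITZ}.
No result of these papers is used as a black box.

\medskip

Section \ref{sec:NM} contains the setting, the statement and a few comments.
Section \ref{sec:proof} contains the proof.

\section{The Nash-Moser-H\"ormander theorem}
\label{sec:NM}

We work in the setting of \cite{BH}.
By a \emph{scale} we mean a family of Banach spaces $(E_a)_{a \geq 0}$,
with $E_b \subset E_a$ and $\| u \|_a \leq \| u \|_b$ for $a \leq b$,
together with linear maps $S_j : E_0 \to E_\infty := \bigcap_a E_a$, $j = 0,1,\ldots$, satisfying
\begin{equation} \label{axioms}
\begin{aligned}
\| S_j u \|_a & \leq C \| u \|_a, \\
\| S_j u \|_b & \leq C 2^{j(b-a)} \| S_j u \|_a && (b > a), \\
\| u - S_j u \|_b & \leq C 2^{j(b-a)} \| u - S_j u \|_a && (b < a), \\
\| (S_{j+1} - S_j) u \|_b & \leq C 2^{j(b-a)} \| (S_{j+1} - S_j) u \|_a && (a, b \geq 0),
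\end{aligned}
\end{equation}
and such that the blocks $R_0 := S_1$, $R_j := S_{j+1} - S_j$ ($j \geq 1$) satisfy
\begin{equation} \label{orth}
\| u \|_a^2 \leq C \sum_{j \geq 0} \| R_j u \|_a^2 \qquad \forall u \in E_a.
\end{equation}
The constants $C$ do not depend on $j$, and they stay bounded for bounded $a,b$.
We regard them as fixed: all constants below may depend on them.
We use \eqref{axioms} through its immediate consequences
\begin{gather}
\| S_j u \|_b \leq C 2^{j(b-a)} \| u \|_a \quad (b \geq a),
\qquad
\| u - S_j u \|_b \leq C 2^{j(b-a)} \| u \|_a \quad (b \leq a),
\label{S} \\
\| R_j u \|_b \leq C 2^{j(b-a)} \| R_j u \|_a,
\qquad \| R_j u \|_a \leq C \| u \|_a \qquad (a, b \geq 0).
\label{R}
\end{gather}
Let $(E_a)$ and $(F_a)$ be two scales.
Multiple subscripts denote sums: $M_{12} = M_1 + M_2$, $L_{456} = L_4 + L_5 + L_6$, and so on.

\begin{theorem}[Baldi and Haus {\cite[Theorem 2.1]{BH}}] \label{thm:1}
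Suppose that
\begin{equation} \label{param}
0 \leq a_0 \leq \mu \leq a_1, \qquad
a_1 + \frac{\b}{2} < \a < a_1 + \b, \qquad
2\a < a_1 + a_2.
\end{equation}
Consider a convex neighborhood $V$ of $0$ in $E_\mu$,
a ball $U = \{ v \in E_{a_1} : \| v \|_{a_1} \leq \d_1 \} \subset V$ with $\d_1 > 0$,
and a map $\Phi : V \to F_0$ with the following two properties,
in which $M_i, L_i$ are positive increasing functions.

For $a \in [0, a_2 - \mu]$, the map $\Phi$ is $C^2$ from $V \cap E_{a+\mu}$ to $F_a$, and
\begin{align}
\| \Phi''(u)[v,w] \|_a
& \leq M_1(a) \big( \| v \|_{a+\mu} \| w \|_{a_0} + \| v \|_{a_0} \| w \|_{a+\mu} \big)
\notag \\ & \quad
+ \{ M_2(a) \| u \|_{a+\mu} + M_3(a) \} \| v \|_{a_0} \| w \|_{a_0}
\label{Phi}
\end{align}
whenever $u \in V \cap E_{a+\mu}$ and $v,w \in E_{a+\mu}$.

For $v \in U \cap E_\infty$, there is a right inverse $\Psi(v) : F_\infty \to E_{a_2}$ of $\Phi'(v)$, and
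\begin{equation} \label{Psi}
\| \Psi(v) f \|_a \leq L_4(a) \| f \|_{a+\b-\a} + \{ L_5(a) \| v \|_{a+\b} + L_6(a) \} \| f \|_0
\qquad \forall a \in [a_1, a_2].
\end{equation}
Put $L := L_{456}(a_2)$ and $M := M_{123}(a_2 - \mu)$.

\smallskip

$(i)$ \emph{(Existence)}
There are constants $C, C'$, depending on $a_1, a_2, \a, \b$, such that, if $A > 0$ and $g \in F_\b$ satisfy
\begin{equation} \label{g}
\sum_{j \geq 0} \| R_j g \|_\b^2 \leq A^2 \| g \|_\b^2,
\qquad
\| g \|_\b \leq \d := \frac{1}{C' L (1+A) \max \{ 1, 1/\d_1, LM \}},
\end{equation}
then the equation $\Phi(u) = \Phi(0) + g$ has a solution $u \in E_\a$ with
$\| u \|_\a \leq C L (1+A) \| g \|_\b$.

\smallskip

$(ii)$ \emph{(Higher regularity)}
Suppose in addition that, for some $c > 0$ and $A_c \geq 0$,
estimate \eqref{Phi} extends to $a \in [0, a_2 + c - \mu]$,
the map $\Psi(v)$ takes values in $E_{a_2+c}$,
estimate \eqref{Psi} extends to $a \in [a_1, a_2+c]$, and
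\begin{equation} \label{gc}
g \in F_{\b+c}, \qquad \sum_{j \geq 0} \| R_j g \|_{\b+c}^2 \leq A_c^2 \| g \|_{\b+c}^2.
\end{equation}
Then the same solution $u$ lies in $E_{\a+c}$, and
\begin{equation} \label{high}
\| u \|_{\a+c} \leq C_c \big\{ \mG_1 (1+A) \| g \|_\b + \mG_2 (1+A_c) \| g \|_{\b+c} \big\}.
\end{equation}
Here, with $\tilde L_i := L_i(a_2+c)$ and $\tilde M_i := M_i(a_2+c-\mu)$,
\begin{gather*}
\mG_1 := \tilde L_6 + \tilde L_{45} X \sum_{j=0}^{N-2} z^j,
\qquad
\mG_2 := \tilde L_{45} \sum_{j=0}^{N-1} z^j,
\\
X := \tilde L_6 \tilde M_{12} + L \tilde M_3,
\qquad
z := L_{456}(a_1) M_{123}(0) + \tilde L_{45} \tilde M_{12}.
\end{gather*}
The integer $N \geq 1$ depends on $c, a_1, \a, \b$, and the constant $C_c$ on $c, a_1, a_2, \a, \b$.
\end{theorem}

\subsection{Comments}

\begin{remark}
The inclusion $U \subset V$ is implicit in \cite{BH}, where it is needed for the iterates to lie in $V$.
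Since $\mu \leq a_1$, it can always be obtained by decreasing $\d_1$.
The formula for $\d$ has to be read in this way, because it does not otherwise involve $V$:
consider the identity map restricted to an arbitrarily small $V$.
\end{remark}

\begin{remark}
The proof gives slightly more than the statement.
The factor $1+A$ can be removed from the definition of $\d$.
Also, with $\g := 2\a - 2a_1 - \b$, we obtain \eqref{high} from the bound
\begin{equation} \label{better}
\| u \|_{\a+c} \leq C_c \Big\{ \tilde L_{45} A_c \| g \|_{\b+c}
+ \big[ \tilde L_6 (1+A) + \tilde L_{45} X + \tilde L_{45} (1+z)^{c/\g} \big] \| g \|_\b \Big\},
\end{equation}
in which the power of $z$ multiplies only the low norm of $g$.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof}

Put $\g := 2\a - 2a_1 - \b$ and $\s := a_1 + a_2 - 2\a$. By \eqref{param},
\[
\b, \g, \s > 0, \qquad a_2 - a_1 = \b + \g + \s, \qquad a_1 < \a < a_1 + \b < a_2.
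\]
We treat $(i)$ and $(ii)$ together: $c$ denotes either $0$ or a number as in $(ii)$,
and $\tilde L_i, \tilde M_i, X$ are defined by the same formulas in both cases.
The sign $\lesssim$ hides a constant depending only on $a_1, a_2, \a, \b$,
and $\lesssim_c$ one that may also depend on $c$.

\bigskip

\noindent
\textbf{Recursive scheme.}
Start from $u_0 := 0$, $w_0 := g$, $e_{-1} := 0$, and for $j \geq 0$ let
\begin{equation} \label{scheme}
\begin{gathered}
f_j := R_j w_j - S_j e_{j-1}, \qquad
v_j := S_j u_j, \qquad
h_j := \Psi(v_j) f_j, \qquad
u_{j+1} := u_j + h_j,
\\
e_j := \Phi(u_{j+1}) - \Phi(u_j) - f_j, \qquad
w_{j+1} := w_j - e_j.
\end{gathered}
\end{equation}
This makes sense as long as the points $u_j, v_j$ stay in $U$.
We have $f_0 = S_1 w_0$ and $f_j = S_{j+1} w_j - S_j w_{j-1}$ for $j \geq 1$.
Hence $f_0 + \ldots + f_n = S_{n+1} w_n$, while $e_0 + \ldots + e_{n-1} = g - w_n$, and so
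\begin{equation} \label{telescope}
\Phi(u_{n+1}) - \Phi(0) - g = e_n - (I - S_{n+1}) w_n.
\end{equation}
The sequence that controls the scheme is
\begin{equation} \label{x}
x_j := 2^{j\b} \big( \| R_j w_j \|_0 + \| e_{j-1} \|_0 \big).
\end{equation}
It does not depend on $c$. By \eqref{S} and \eqref{R},
\begin{equation} \label{f}
\| f_j \|_a \lesssim_c 2^{j(a-\b)} x_j \qquad \forall a \in [0, a_2 + \b + c].
\end{equation}

\medskip

\noindent
\textbf{Linear estimates.}
The tame bounds \eqref{Phi} and \eqref{Psi} are used only in the next lemma.
A maximum over the empty set is $0$.

\begin{lemma} \label{lem:linear}
There is a constant $C_* \geq 1$, depending only on $a_1, a_2, \a, \b$, with the following property.
Let $0 < \rho \leq \min \{ 1, \d_1 \} / C_*$ and $n \geq 0$.
Suppose that, for all $j < n$, $h_j$ is defined and
\begin{equation} \label{H}
\| h_j \|_a \leq \rho \, 2^{j(a-\a)} \qquad \forall a \in [a_1, a_2].
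\end{equation}
Then $u_n \in U$, $h_n$ is defined, and for all $j \leq n$ and $a \in [a_1, a_2]$
\begin{alignat}{2}
\| h_j \|_{a+c} & \lesssim_c 2^{j(a-\a)} \xi_j,
& \qquad \xi_j & := (\tilde L_{45} 2^{jc} + \tilde L_6) x_j,
\label{A} \\
2^{jc} x_j & \lesssim_c \| R_j g \|_{\b+c} + \rho \, 2^{-j\g} Y_j,
& \qquad Y_j & := \max_{i<j} \, (Z 2^{ic} + X) x_i,
\label{B}
\end{alignat}
where $Z := LM + \tilde L_{45} \tilde M_{12}$.
\end{lemma}

\begin{proof}
Let $j \leq n$. Summing \eqref{H} gives
$\| u_j \|_{a_1} \lesssim \rho$ and $\| u_j \|_{a_1+\b} \lesssim \rho \, 2^{j(a_1+\b-\a)}$.
Therefore, by \eqref{S}, for $a \in [a_1, a_2]$,
\begin{equation} \label{v}
\| v_j \|_{a_1} \lesssim \rho, \qquad
\| u_j - v_j \|_{a_1} \lesssim \rho \, 2^{j(a_1-\a)}, \qquad
\| v_j \|_{a+c+\b} \lesssim_c 2^{j(a+c+\b-\a)}.
\end{equation}
We fix $C_*$ so large that the bounds in $E_{a_1}$ imply $u_j, v_j \in U$.
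Then $h_n$ is defined, and $h_0, \ldots, h_n \in E_{a_2+c}$.

\smallskip

\noindent
$\bullet$ \emph{Proof of \eqref{A}.}
Inserting \eqref{f} and \eqref{v} in \eqref{Psi}, we get
\[
\| h_j \|_{a+c} \lesssim_c \big( \tilde L_{45} 2^{j(a+c-\a)} + \tilde L_6 2^{-j\b} \big) x_j,
\]
and \eqref{A} follows because $-\b < a - \a$.

\smallskip

\noindent
$\bullet$ \emph{Proof of \eqref{B}.}
Let $0 \leq i < j$. Since $f_i = \Phi'(v_i) h_i$, we have, in $F_0$,
\[
e_i = \int_0^1 \big( \Phi'(u_i + t h_i) - \Phi'(v_i) \big) h_i \, dt
= \int_0^1 \!\! \int_0^1 \Phi''(p)[q, h_i] \, ds \, dt,
\]
where $q := u_i - v_i + t h_i$ and $p := v_i + s q$.
The point $p$ is a convex combination of $v_i, u_i, u_{i+1}$, so that $p \in U$ and $\| p \|_{a_1} \lesssim 1$.
By \eqref{H}, \eqref{v}, and \eqref{A} with $c=0$,
\[
\| q \|_{a_1} + \| h_i \|_{a_1} \lesssim \rho \, 2^{i(a_1-\a)} \leq 1,
\qquad
\| h_i \|_{a_1} \lesssim L \, 2^{i(a_1-\a)} x_i.
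\]
By \eqref{S} and \eqref{A},
\[
\| p \|_{a_2+c} + \| q \|_{a_2+c} + \| h_i \|_{a_2+c}
\lesssim_c \sum_{k \leq i} \| h_k \|_{a_2+c}
\lesssim_c 2^{i(a_2-\a)} \max_{k \leq i} \xi_k.
\]
Apply \eqref{Phi} at the indices $0$ and $b := a_2 + c - a_1$.
Since $a_0 \leq \mu \leq a_1$ and $b + \mu \leq a_2 + c$, the last two displays give
\begin{align*}
\| \Phi''(p)[q,h_i] \|_0
& \lesssim \rho \, 2^{2i(a_1-\a)} LM x_i
\leq \rho \, 2^{-i(\b+\g+c)} Y_j,
\\
\| \Phi''(p)[q,h_i] \|_b
& \lesssim_c \rho \, 2^{i(a_1-\a)} \Big( \tilde M_{12} \, 2^{i(a_2-\a)} \max_{k \leq i} \xi_k + \tilde M_3 L x_i \Big)
\lesssim \rho \, 2^{i\s} Y_j.
\end{align*}
The operator $R_j$ is bounded on $F_0$, so it commutes with the integrals,
and by \eqref{R} its norm from $F_b$ to $F_0$ is $\lesssim_c 2^{-jb}$.
As $b = \b + \g + c + \s$ and $\s > 0$, we obtain
\[
\| e_{j-1} \|_0 + \sum_{i<j} \| R_j e_i \|_0
\lesssim_c \rho \, Y_j \Big( 2^{-j(\b+\g+c)} + 2^{-jb} \sum_{i<j} 2^{i\s} \Big)
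\lesssim \rho \, 2^{-j(\b+\g+c)} Y_j.
\]
Finally $\| R_j g \|_0 \lesssim_c 2^{-j(\b+c)} \| R_j g \|_{\b+c}$ by \eqref{R}.
Since $w_j = g - \sum_{i<j} e_i$, these two bounds and \eqref{x} give \eqref{B}.
\end{proof}

\medskip

\noindent
\textbf{Induction and choice of the constants.}
Take $c = 0$, so that $\xi_j = L x_j$ and $Z + X = 2LM$.
Let $K_0$ be the constant in \eqref{B} for $c = 0$, and fix
\[
\rho := \frac{\min \{ 1, \d_1, 1/(LM) \}}{\max \{ C_*, 4 K_0 \}}.
\]
Assume \eqref{H} for all $j < n$ (for $n=0$ there is nothing to assume). By \eqref{B},
\begin{equation} \label{low}
x_j \leq K_0 \| R_j g \|_\b + \tfrac12 \, 2^{-j\g} \max_{i<j} x_i
\end{equation}
for all $j \leq n$. Taking the maximum over $j$ gives $\max_{j \leq n} x_j \lesssim \| g \|_\b$.
Then \eqref{A} gives $\| h_n \|_a \leq C_1 L \| g \|_\b \, 2^{n(a-\a)}$,
with $C_1$ depending only on $a_1, a_2, \a, \b$.
Thus \eqref{H} holds for $j = n$ if $C_1 L \| g \|_\b \leq \rho$,
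and this follows from \eqref{g} with $C' := C_1 \max \{ C_*, 4K_0 \}$.

Hence the scheme is defined for all $j$, and \eqref{A}, \eqref{B}, \eqref{low} hold for all $j$.
By \eqref{low} and \eqref{g},
\begin{equation} \label{xbound}
\| x \|_{\ell^\infty} \lesssim \| g \|_\b, \qquad
\| x \|_{\ell^2} \lesssim (1+A) \| g \|_\b.
\end{equation}

\medskip

\noindent
\textbf{Convergence of the scheme.}
Let again $c \geq 0$. By \eqref{R} and \eqref{A},
\[
\| R_k h_j \|_{\a+c} \lesssim_c 2^{k(\a-a)} \| h_j \|_{a+c} \lesssim_c 2^{(j-k)(a-\a)} \xi_j
\qquad \forall a \in [a_1, a_2].
\]
Choose $a = a_1$ if $j \geq k$, and $a = a_2$ otherwise.
Since $a_2 - \a > \a - a_1$, the right-hand side is at most $2^{-|j-k|(\a-a_1)} \xi_j$.
By \eqref{orth} and Young's inequality $\ell^1 * \ell^2 \subset \ell^2$,
\begin{equation} \label{sum}
\Big\| \sum_{j=m}^n h_j \Big\|_{\a+c}^2
\lesssim_c \sum_{k \geq 0} \Big( \sum_{j=m}^n 2^{-|j-k|(\a-a_1)} \xi_j \Big)^2
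\lesssim \sum_{j=m}^n \xi_j^2.
\end{equation}
For $c = 0$, \eqref{xbound} and \eqref{sum} show that $u_n$ converges in $E_\a$
to some $u \in U$, with $\| u \|_\a \lesssim L (1+A) \| g \|_\b$.
In particular $\Phi(u_n) \to \Phi(u)$ in $F_0$.

By \eqref{x} and \eqref{xbound}, $\sum_i \| e_i \|_0 < \infty$.
By \eqref{S}, the operators $I - S_n$ are uniformly bounded on $F_0$,
and $(I - S_n) w \to 0$ in $F_0$ when $w = g \in F_\b$ or $w = e_i \in F_{a_2-\mu}$.
By dominated convergence for series, the right-hand side of \eqref{telescope} tends to $0$ in $F_0$.
Hence $\Phi(u) = \Phi(0) + g$, and $(i)$ is proved.

\bigskip

\noindent
\textbf{Higher regularity.}
Let $c > 0$ and $y_j := 2^{jc} x_j$.
Since $\rho \leq 1$ and $\rho LM \leq 1$, we have $\rho Z \leq 1 + z$.
Thus \eqref{B} and \eqref{xbound} give, for some $K$ depending only on $c, a_1, a_2, \a, \b$,
\begin{equation} \label{y}
y_j \leq K \Big( \| R_j g \|_{\b+c} + 2^{-j\g} X \| g \|_\b + 2^{-j\g} (1+z) \max_{i<j} y_i \Big).
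\end{equation}
Let $J \geq 0$ be the least integer such that $K (1+z) \sum_{j \geq J} 2^{-j\g} \leq \frac12$.
By minimality, $2^{J\g} \lesssim_c 1+z$.
We estimate the finite sum $m_n := (y_0^2 + \ldots + y_n^2)^{1/2}$
using $y_j \lesssim 2^{jc} \| g \|_\b$ for $j < J$,
and using \eqref{y}, \eqref{gc} and $\max_{i<j} y_i \leq m_n$ for $J \leq j \leq n$. This gives
\[
m_n \leq C_c \big( 2^{Jc} \| g \|_\b + A_c \| g \|_{\b+c} + X \| g \|_\b \big) + \tfrac12 m_n.
\]
Absorbing the last term and letting $n \to \infty$, we find
\[
\| y \|_{\ell^2} \lesssim_c A_c \| g \|_{\b+c} + \big( X + (1+z)^{c/\g} \big) \| g \|_\b.
\]
Since $\xi_j = \tilde L_{45} y_j + \tilde L_6 x_j$, it follows from \eqref{xbound} and \eqref{sum}
that $u_n \to u$ in $E_{\a+c}$ and that \eqref{better} holds.

Finally let $N$ be the least integer with $N - 1 \geq c/\g$.
Then $N \geq 2$, so that $\tilde L_6 + \tilde L_{45} X \leq \mG_1$.
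Also, $\tilde L_{45} (1+z)^{c/\g} \leq 2^{N-1} \mG_2$ and $\| g \|_\b \leq \| g \|_{\b+c}$.
Hence \eqref{better} implies \eqref{high}, and $(ii)$ is proved.
\qed

\bigskip

\begin{remark}
The statement in \cite{BH} leaves $N$ unspecified, but the proof there uses a positive integer $N \geq 2c/\g$.
Our argument covers that value too.
If $N \geq 2$, then $N - 1 \geq N/2 \geq c/\g$, and $\mG_1, \mG_2$ increase with $N$.
If $N = 1$, then $c \leq \g/2$. In that case we multiply \eqref{low} by $2^{jc}$
and use \eqref{R}, \eqref{gc} and \eqref{xbound} to get
$\| y \|_{\ell^2} \lesssim_c A_c \| g \|_{\b+c} + \| g \|_\b$.
By \eqref{sum}, this gives \eqref{high} with $\mG_1 = \tilde L_6$ and $\mG_2 = \tilde L_{45}$.
\end{remark}

\end{document}
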